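\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ch}{\mathfrak a^d_+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The uniform spectrum of a generic bundle map}
\author{Claude}
\date{Autonomous unpublished manuscript}

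\begin{abstract}
Bochi and Mart\'inez Ramos asked whether, without fiber bunching, the uniform spectrum of a typical cocycle over a hyperbolic homeomorphism is convex and consists of pointwise Lyapunov vectors. We prove both properties, together with the equality of the uniform spectrum and the closed Lyapunov spectrum, for Baire generic cocycles of the following kinds: complex cocycles of any dimension and orientation-preserving planar cocycles, in the H\"older, $C^r$ and $C^\infty$ topologies; and real cocycles of any dimension in the little H\"older topology of a self-similar metric, such as the usual metric of a subshift of finite type. For these cocycles a uniform gap at periodic orbits implies domination.
\end{abstract}

\maketitle

\section{Introduction}

Long Birkhoff averages of a continuous function are always close to its integral with respect to some invariant measure. For products of matrices this principle fails. The expansion gained on one part of an orbit may be undone on a later part, and no invariant measure has to record the cancellation.

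Let $\Phi$ be a bundle map with $d$-dimensional fibers covering $T\colon X\to X$. For a linear isomorphism $A$, let $\kappa(A)$ be the list of logarithms of its singular values; it lies in the chamber $\ch=\{\xi_1\ge\dots\ge\xi_d\}$. Bochi and Mart\'inez Ramos \cite{BM} consider three subsets of the chamber:
\begin{equation}
\cL(\Phi)\subseteq\cR(\Phi)\subseteq\cU(\Phi).
\end{equation}
The \emph{Lyapunov spectrum} $\cL(\Phi)$ is formed by the Lyapunov vectors of ergodic measures. The set $\cR(\Phi)$ is formed by the limits of $\frac1n\kappa(\Phi^n_x)$ with $x$ fixed. The \emph{uniform spectrum} $\cU(\Phi)$ is formed by the limits of $\frac1{n_k}\kappa(\Phi^{n_k}_{x_k})$ with $n_k\to\infty$ and arbitrary points $x_k$. It is the last set that detects domination and uniform hyperbolicity.

Suppose that $T$ is hyperbolic and $\Phi$ is H\"older. The main theorem of \cite{BM} places $\cU(\Phi)$ inside an explicit enlargement of $\cL(\Phi)$, called its aura. Some enlargement is needed, as an example of Velozo Ruiz \cite{Ve} shows. For fiber-bunched cocycles that are pinching and twisting, however, the work of Park \cite{P1,P2} gives
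\begin{equation}\label{e.goal}
\cU(\Phi)=\cR(\Phi)=\overline{\cL(\Phi)},\quad\text{and this set is convex};
\end{equation}
see \cite[Theorem 6.1]{BM}, and \cite{BS} for one-step cocycles. The paper \cite{BM} ends with two questions. Under Park's hypotheses, is the relative interior of $\cU(\Phi)$ contained in $\cL(\Phi)$? Without fiber bunching, is it typical that $\cU(\Phi)$ is convex and equal to $\cR(\Phi)$?

Our main result, Theorem \ref{t.main}, establishes \eqref{e.goal} for Baire generic $\Phi$, with no bunching assumption, in each of these situations:
\begin{itemize}
\item complex bundles of any dimension, in the H\"older, $C^r$ and $C^\infty$ topologies;
\item real bundles of any dimension, in the little H\"older topology of a self-similar metric (every hyperbolic homeomorphism has such a metric);
\item real orientation-preserving bundle maps with $d=2$, and an explicit open set of real bundle maps in each dimension, in all these topologies.
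\end{itemize}
So in these situations the aura can be replaced by the closure, and the second question has a positive answer. For the remaining real bundle maps we prove less: generically, $\overline{\cL(\Phi)}$ is convex and its relative interior lies in $\cL(\Phi)$. Whether \eqref{e.goal} is generic among them, for instance for the full H\"older norm and $d\geq3$, is left open. The first question is answered, in Park's setting, in Proposition \ref{p.park}.

As an application, in the situations above a generic bundle map is dominated as soon as its periodic exponents have a uniform gap. This implication was known for locally constant cocycles \cite{KP} and under several bunching hypotheses \cite{Ve,P2,Ba}.

Related results hold when arbitrary $C^0$-small perturbations of the matrices are allowed, as for $C^1$-generic diffeomorphisms \cite{ABCDW,BB,DGWY}. There the matrices along an orbit can be changed independently. In stronger topologies close returns prevent this, and without bunching there are no holonomies with which to compare nearby orbits. We get around these obstacles in two ways. In Proposition \ref{p.complex} we perturb at a sparse set of times, in such a way that a certain matrix coefficient becomes a polynomial of low degree whose leading coefficient is free of cancellations. A cancellation in the constant term then forces a very small root. In Proposition \ref{p.closing} we close an arbitrary orbit segment into a periodic orbit whose points are far enough apart to carry a copy of the original matrices.

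\medskip
\noindent\textsc{Organization of the paper.} Section \ref{s.setting} fixes the setting and states the theorem. Section \ref{s.periodic} describes the Lyapunov spectrum of a generic bundle map. Sections \ref{s.tangencies} and \ref{s.closing} contain the perturbation results, and Section \ref{s.proof} completes the proof and gives applications. Two lemmas on matrices are proved in Appendix \ref{a.matrices}.

\section{Spaces of bundle maps}\label{s.setting}

\subsection{The base}
Throughout, $T$ is a topologically mixing hyperbolic homeomorphism of an infinite compact metric space $X$, in the sense of \cite[Definition 4.1]{BM}. In particular $T$ is bi-Lipschitz. We write $x_j=T^jx$. A nonperiodic point is \emph{heteroclinic from $p$ to $p'$} if it tends to the periodic orbit of $p$ in the past and to that of $p'$ in the future; it is \emph{homoclinic} if these orbits coincide.

Recall that $T$ is expansive and has positive entropy and the shadowing property. There are countably many periodic and heteroclinic points, and the homoclinic points of any periodic orbit are dense. We also use \emph{gluing}. Suppose that $\mathbb Z$ is divided into sufficiently long intervals, and that a sequence $(y(j))_{j\in\mathbb Z}$ follows an orbit on each of them. Then there is a point $z$, periodic if the data are, such that
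\begin{equation}\label{e.glue}
\dist(z_j,y(j))\le Ce^{-\tau k}\quad\text{if $j$ is at distance $k$ from the division points.}
\end{equation}
Here $C$ and $\tau>0$ depend only on $T$. This is the form of \cite[Lemma 4.2]{BM} for several segments, and the proof is the same.

The metric is \emph{self-similar} if there are $\eps_0,\tau>0$ such that
\[
\max\{\dist(x_1,y_1),\dist(x_{-1},y_{-1})\}=e^\tau\dist(x,y)
\quad\text{whenever }\dist(x,y)\le\eps_0 .
\]
By iteration, for $\eps\le\eps_0$ and $k\geq0$ we then have
\begin{equation}\label{e.selfsim}
\dist(x,y)\le\eps e^{-\tau k}\iff \dist(x_j,y_j)\le\eps\ \text{ for all }|j|\le k .
\end{equation}
The usual metrics on subshifts are self-similar. Every expansive homeomorphism has a self-similar metric \cite[Theorem 2.3]{Ar}. In our setting \eqref{e.selfsim} shows that it is H\"older equivalent to the given one.

\subsection{The fibers}
Let $\K$ be $\R$ or $\CC$. Fix one of the following regularity classes:
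\begin{itemize}
\item $\theta$-H\"older, where $0<\theta\le1$;
\item \emph{little $\theta$-H\"older}, where $0<\theta<1$: the maps with modulus of continuity $o(t^\theta)$, with the $\theta$-H\"older norm;
\item $C^r$, where $r\in\{1,2,\dots,\infty\}$ and $T$ is a $C^\infty$ Anosov diffeomorphism.
\end{itemize}
The second class is separable and contains all H\"older maps of exponent greater than $\theta$. It was used for generic statements in ergodic optimization in \cite{CLT}. On a subshift, larger exponents are covered by taking a power of the metric.

We realize the vector bundle $\E$ inside a trivial bundle $X\times\K^D$, as the image of a field of orthogonal projections $\Pi_x$ of rank $d$ and of the chosen class. A bundle map is then a matrix function $\Phi_x=\Pi_{Tx}\Phi_x\Pi_x$. Let $\cB$ be the space of bundle maps of the chosen class that are invertible on the fibers. It is open in a Banach or Fr\'echet space, so it is a Baire space.

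We write $|\cdot|_*$ for the norm of the class. In the class $C^\infty$ it stands for a $C^r$ norm with $r$ finite and arbitrary, and in the H\"older classes we put $r=\theta$. The matrix $\Phi_y$ can be changed by a prescribed $E\colon\E_y\to\E_{Ty}$ by adding a \emph{bump}, supported in the ball $B(y,\rho)$, whose norm is at most
\begin{equation}\label{e.bump}
C\|E\|\rho^{-r}.
\end{equation}

For $\xi\in\R^d$ put $\xi[i]=\xi_1+\dots+\xi_i$ and $\|\xi\|=\max_i|\xi[i]|$. Thus $\kappa(A)[i]=\log\|\Lambda^iA\|$. Let $\zeta(A)\in\ch$ list the logarithms of the moduli of the eigenvalues of $A$. For a point $p$ of period $n$ and an invariant probability measure $\mu$, put
\[
\lambda(p)=\frac1n\zeta(\Phi^n_p),\qquad
\lambda(\mu)=\lim_{n\to\infty}\frac1n\int\kappa(\Phi^n_x)\,d\mu(x).
\]
For each partial sum $\lambda(\mu)[i]$ the limit is an infimum.

Let $\cP(\Phi)$ be the closure of the set of vectors $\lambda(p)$. By Kalinin's theorem \cite[Theorem 1.4]{Ka}, the Lyapunov vector of every ergodic measure is a limit of periodic ones (see \cite{KS} for bundles; complex bundles are treated as real ones). Hence
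\begin{equation}\label{e.kalinin}
\cP(\Phi)=\overline{\cL(\Phi)}\subseteq\cU(\Phi).
\end{equation}

An \emph{index} is a number $i\in\{1,\dots,d-1\}$. A periodic point $p$ has a \emph{gap} at $i$ if $\lambda_i(p)>\lambda_{i+1}(p)$. It is \emph{simple} if it has a gap at every index. If $\K=\R$, it is \emph{$i$-elliptic} if its $i$th and $(i+1)$st eigenvalues are nonreal conjugates and no other eigenvalue, counted with multiplicity, has their modulus.

\subsection{Statement of the theorem}

\begin{theorem}\label{t.main}
There is a residual subset of $\cB$ whose elements $\Phi$ have the following properties.
\begin{enumerate}
\item The set $\overline{\cL(\Phi)}$ is convex, and its relative interior is contained in $\cL(\Phi)$.
\item Assume one of these conditions:
\begin{enumerate}
\item[(a)] $\K=\CC$;
\item[(b)] the class is little H\"older and the metric is self-similar;
\item[(c)] $\K=\R$, $d=2$, and $\Phi$ preserves an orientation of $\E$;
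\item[(d)] $\K=\R$, there is a simple periodic point, and for each index $i$ there is either a dominated splitting of index $i$ or an $i$-elliptic periodic point.
\end{enumerate}
Then
\[
\cU(\Phi)=\cR(\Phi)=\overline{\cL(\Phi)},
\]
and the sets $\{\frac1n\kappa(\Phi^n_x):x\in X\}$ converge to this convex set in the Hausdorff metric.
\end{enumerate}
\end{theorem}

Condition (d) is open. The alternative in it is the ellipticity/domination dichotomy studied by Gourmelon \cite{Go}.

\section{The Lyapunov spectrum of a generic bundle map}\label{s.periodic}

\subsection{Products of matrices}
The first lemma is a rough form of the avalanche principle \cite{GS}. The second is in the spirit of \cite{AMS}. Both are proved in Appendix \ref{a.matrices}.

\begin{lemma}\label{l.blocks}
Let $\lambda\in\ch$ and $\eps L\ge5$. Suppose that invertible $d\times d$ matrices $A_1,\dots,A_k$ satisfy $\|\kappa(A_j)-L\lambda\|\le\eps L$ and $\|\kappa(A_{j+1}A_j)-2L\lambda\|\le2\eps L$ for all $j$. Then
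\[
\|\kappa(A_k\cdots A_1)-kL\lambda\|\le C_d\,\eps kL .
\]
\end{lemma}

\begin{lemma}\label{l.twist}
Let $k\in\{1,2\}$ and $0<\eta\le\frac12$, and let $M_1,\dots,M_k$ be invertible $d\times d$ matrices. There are matrices $g_j$ with $\|g_j-I\|\le\eta$ such that
\[
\Big\|\zeta(M_kg_k\cdots M_1g_1)-\sum_j\kappa(M_j)\Big\|\le C_d\log(1/\eta).
\]
\end{lemma}

\subsection{Tangencies and the residual set}
Let $y$ be heteroclinic from $p$ to $p'$, both with a gap at $i$. There is a unique $i$-plane $V^u_i(y)\subset\E_y$ whose backward images approach the dominating bundle over the orbit of $p$. There is a unique $(d-i)$-plane $V^s_i(y)$ whose forward images approach the dominated bundle over the orbit of $p'$. They are obtained by iterating invariant cones near the periodic orbits. They depend only on the matrices along the backward and the forward orbit, respectively, and they do so continuously. We say that $y$ is a \emph{tangency of index $i$} if $V_i^u(y)\cap V_i^s(y)\ne\{0\}$.

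We will use the following standard facts; see \cite[Appendix B]{BDV}. Let $Y$ be a finite union of periodic orbits with a gap at $i$ and of heteroclinic orbits between them that are not tangencies of index $i$. Then $V_i^u\oplus V_i^s$ is a dominated splitting over $Y$. It extends, continuously in the point and the map, to the maximal invariant set of a closed neighborhood of $Y$ and to all nearby bundle maps. Over a compact invariant set with a dominated splitting of index $i$,
\begin{equation}\label{e.additive}
\kappa(\Phi^n_x)[i]=\sum_{j=0}^{n-1}\varphi_i(x_j)+O(1),
\end{equation}
where the continuous function $\varphi_i$ is the logarithm of the Jacobian on the dominating bundle. For $i=d$ this formula holds on all of $X$.

\begin{lemma}\label{l.generic}
The maps $\Phi\in\cB$ with the following properties form a residual set.
\begin{enumerate}
\item[(G1)] If $\Psi_k\to\Phi$, $\xi^{(k)}\in\cP(\Psi_k)$ and $\xi^{(k)}\to\xi$, then $\xi\in\cP(\Phi)$.
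\item[(G2)] There are no tangencies.
\item[(G3)] If $\K=\CC$, every periodic point is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
For each open ball $W$ in a countable basis of $\R^d$, the set of $\Psi$ with $\cP(\Psi)\cap W\neq\emptyset$ is open. Property (G1) holds outside the boundaries of these sets.

Having a tangency of index $i$ at a given heteroclinic point $y$ is a closed condition within the open set where the two gaps exist. It is destroyed by a bump at $y$, because $y$ is isolated in the closure of its orbit. This gives (G2). If $\K=\CC$, simplicity of a given periodic point is an open and dense condition.
\end{proof}

From now on, \emph{generic} means that (G1)--(G3) hold.

\subsection{Convexity and realization}

\begin{prop}\label{p.convex}
If $\Phi$ is generic, then $\cP(\Phi)$ is convex.
\end{prop}

\begin{proof}
Take distinct periodic orbits $p$ and $p'$, a point $y$ heteroclinic from $p$ to $p'$, and a point $y'$ heteroclinic from $p'$ to $p$. Concatenate segments of the orbits of $y$ and $y'$, centered at these points and of length $2m+O(1)$, so that the jumps tend to $0$ as $m\to\infty$. The periodic orbit that shadows them visits a fixed small ball around $y$ exactly once per period, and likewise for $y'$.

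Let $M_1,M_2$ be the products between the two visits. By Lemma \ref{l.blocks},
\[
\kappa(M_1)=2m\lambda(p')+o(m),\qquad\kappa(M_2)=2m\lambda(p)+o(m).
\]
Apply Lemma \ref{l.twist}, realizing $g_1,g_2$ by bumps in the two balls. Letting $m\to\infty$ and then $\eta\to0$, we deduce from (G1) that $\frac12(\lambda(p)+\lambda(p'))\in\cP(\Phi)$. Since $\cP(\Phi)$ is closed, it is convex.
\end{proof}

Let $\Theta$ be the set of indices at which some periodic point has a gap. A vector $\xi\in\cP(\Phi)$ satisfies $\xi_i=\xi_{i+1}$ for $i\notin\Theta$, so it is determined linearly by the numbers $\xi[i]$ with $i\in\Theta\cup\{d\}$. If $\cP(\Phi)$ is convex, a periodic point with $\lambda(p)\in\rint\cP(\Phi)$ has a gap at every index of $\Theta$.

\begin{prop}\label{p.interior}
Suppose that $\cP(\Phi)$ is convex. Suppose also that for any two distinct periodic orbits with gaps at all indices of $\Theta$, some heteroclinic point from the first to the second is not a tangency of any index in $\Theta$. Then $\rint\cP(\Phi)\subseteq\cL(\Phi)$.
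\end{prop}

\begin{proof}
We may assume that $\cP(\Phi)$ has dimension $k\ge1$. Let $\xi\in\rint\cP(\Phi)$. It lies in the relative interior of a $k$-simplex with vertices $\lambda(p^{(0)}),\dots,\lambda(p^{(k)})\in\rint\cP(\Phi)$. Join these periodic orbits cyclically by heteroclinic orbits as in the hypothesis. Then \eqref{e.additive} holds for all $i\in\Theta\cup\{d\}$ on the maximal invariant set of a neighborhood of their union.

The periodic orbits, together with long finite pieces of the heteroclinic ones, form a strongly connected graph. Shadowing maps its bi-infinite paths continuously into this invariant set. Given a positive probability vector $w$ and a small $\eta>0$, consider the Markov chain that, at the exit vertex of the $j$th cycle, leaves with probability $\eta\operatorname{per}(p^{(j)})/w_j$. Its image is an ergodic measure $\nu_w$.

By \eqref{e.kalinin} and \eqref{e.additive}, the map $w\mapsto\lambda(\nu_w)$ is continuous and takes values in $\cP(\Phi)$. As $\eta\to0$ it converges, locally uniformly, to $w\mapsto\sum_jw_j\lambda(p^{(j)})$. By Brouwer's theorem it takes the value $\xi$ when $\eta$ is small.
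\end{proof}

\begin{prop}\label{p.pointwise}
If $\Phi$ is generic and $\cU(\Phi)=\cP(\Phi)$, then $\cR(\Phi)=\cU(\Phi)$.
\end{prop}

\begin{proof}
We may assume that $\cP(\Phi)$ is not a point. Given $\xi\in\cP(\Phi)$, choose distinct periodic orbits $p^{(k)}$ with $\lambda(p^{(k)})\in\rint\cP(\Phi)$ and $\|\lambda(p^{(k)})-\xi\|\le2^{-k}$. Put
\[
H(x,n)=\max_{i\in\Theta\cup\{d\}}\big|\tfrac1n\kappa(\Phi^n_x)[i]-\xi[i]\big|.
\]
We construct points $x^{(k)}$, heteroclinic from $p^{(0)}$ to $p^{(k)}$, such that
\begin{equation}\label{e.H}
H(x^{(k+1)},n)\le H(x^{(k)},n)+2^{2-k}\quad\text{for all }n\ge1 .
\end{equation}
Choose $x^{(1)}$ arbitrarily. Given $x^{(k)}$, take $y$ heteroclinic from $p^{(k)}$ to $p^{(k+1)}$. Let $x^{(k+1)}$ shadow the orbit of $x^{(k)}$ until a late time $m$, and then the orbit of $y$ starting far in its past, with a precision that tends to $0$ as $m\to\infty$.

By (G2), formula \eqref{e.additive} holds along $x^{(k+1)}$ with constants independent of $m$. Except for a bounded number of times, this orbit is as close as we wish to the orbit of $p^{(k)}$ or of $p^{(k+1)}$. So there is $n_k$, independent of large $m$, such that $H(x^{(k+1)},n)\le2^{2-k}$ for $n\ge n_k$. For $n<n_k$, inequality \eqref{e.H} holds by continuity when $m$ is large.

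An accumulation point $x$ of $(x^{(k)})$ satisfies $H(x,n)\le H(x^{(k)},n)+2^{3-k}$ for all $k$ and $n$. Hence $H(x,n)\to0$. Every accumulation point of $\frac1n\kappa(\Phi^n_x)$ lies in $\cU(\Phi)=\cP(\Phi)$, and therefore equals $\xi$.
\end{proof}

\section{Cancellations and tangencies}\label{s.tangencies}

\subsection{Flexible indices}

\begin{definition}
An index $i$ is \emph{flexible} for $\Phi$ if, for every simple periodic point $q$, there are maps arbitrarily close to $\Phi$ in $\cB$ for which some homoclinic point of $q$ is a tangency of index $i$.
\end{definition}

Let $\pi_i\colon\ch\to\ch$ replace the coordinates $\xi_i$ and $\xi_{i+1}$ by their mean.

\begin{lemma}\label{l.fold}
Suppose that $\Phi$ is generic and has a simple periodic point. If $i$ is flexible, then $\pi_i\cP(\Phi)\subseteq\cP(\Phi)$.
\end{lemma}

\begin{proof}
By convexity, the vectors of simple periodic points are dense in $\cP(\Phi)$. So it suffices to prove that $\pi_i\lambda(q)\in\cP(\Phi)$ for simple $q$. Take $\Psi$ close to $\Phi$ with a tangency of index $i$ at a homoclinic point $z$ of $q$.

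Write endomorphisms $g$ of $\E_z$ as matrices, using in the source a basis whose first $j$ vectors span $V_j^u(z)$, and in the target a basis whose last $d-j$ vectors span $V^s_j(z)$, for every $j$. Let $\Delta_j(g)$ be the leading principal minor of order $j$. Then $\Delta_i(I)=0$. We claim that, arbitrarily close to $I$, there is an affine family $g_s$, with $s\in\K$ and $|s|\le1$, such that
\begin{equation}\label{e.minors}
\Delta_i(g_s)=cs\ \text{ with }c\ne0,\qquad\Delta_j(g_s)\ne0\ \text{ for }j\ne i .
\end{equation}
Indeed, the singular $i\times i$ block is a product of an $i\times(i-1)$ and an $(i-1)\times i$ matrix. Perturb these factors to make the smaller minors nonzero. The block now has corank one, so a perturbation of the other entries makes the larger minors nonzero. Finally, vary the $(i,i)$ entry slightly.

Close longer and longer central segments of the orbit of $z$ near $q$. This gives periodic points tending to $z$, of periods $n\to\infty$, that visit a fixed small ball around $z$ once per period. Let $M_n$ be their return maps for $\Psi$, with nearby fibers identified. Then $\frac1n\kappa(M_n)\to\lambda_\Psi(q)$. By the invariance of cones near $q$, every accumulation point of $\Lambda^jM_n/\|\Lambda^jM_n\|$ has rank one, with image $\Lambda^jV_j^u(z)$ and kernel defined by $V^s_j(z)$. So along a subsequence
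\[
\frac{\tr\Lambda^j(M_ng_s)}{\|\Lambda^jM_n\|}\longrightarrow c_j\Delta_j(g_s),\qquad c_j\ne0,
\]
uniformly in $s$. By \eqref{e.minors} and the intermediate value theorem or Hurwitz's theorem, for large $n$ there is $s$ with $\tr\Lambda^i(M_ng_s)=0$.

For this $s$, the vector $\zeta=\zeta(M_ng_s)$ satisfies $\zeta_i-\zeta_{i+1}\le\log\binom di$, since otherwise the top eigenvalue of the exterior power would outweigh all the others. For $j\ne i$ the trace gives $\zeta[j]=\kappa(M_n)[j]+O(1)$. Thus $\zeta/n\to\pi_i\lambda_\Psi(q)$. Since $g_s$ is realized by a small bump, (G1) finishes the proof.
\end{proof}

\subsection{Complex bundles}
Fix $i$ and write $F(y,l)=\kappa(\Phi^l_y)[i]$. Cutting an orbit segment into blocks of length $k$ in the $k$ possible ways, and averaging, gives
\begin{equation}\label{e.subadd}
F(y,l)\le\frac1k\sum_{j=0}^{l-1}F(y_j,k)+Ck .
\end{equation}
Consider orbit segments of lengths $n\to\infty$, with initial points $x=x^{(n)}$, whose empirical measures converge to $\mu$. By \eqref{e.subadd},
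\begin{equation}\label{e.upper}
\limsup\frac1nF(x,n)\le\lambda(\mu)[i].
\end{equation}

\begin{prop}\label{p.complex}
Let $\K=\CC$ and $\Phi\in\cB$. If inequality \eqref{e.upper} is strict for some sequence of orbit segments, then the index $i$ is flexible.
\end{prop}

Reading growth from an extreme coefficient of a polynomial, as we do below, is an idea of Herman \cite{He}.

\begin{proof}
Put $\ell=\lambda(\mu)[i]$. Fix a simple periodic point $q$ and a homoclinic point $y^*$ of $q$. We will choose a small number $\eps$, then a large integer $L$, and then a large $n$. The constants $C$ and $c$ do not depend on these three choices.

\smallskip
\emph{Step 1: moving the cancellation to a homoclinic orbit.}
Put $m=\lfloor\sqrt n\rfloor$, $a=-2m$ and $b=n+2m$. Apply \eqref{e.glue} to the sequence that equals $y^*_{j+m}$ for $j<0$, $x_j$ for $0\le j<n$, and $y^*_{j-n-m}$ for $j\ge n$. We obtain a homoclinic point $z$ of $q$. As $n\to\infty$, the points $z_{-m}$ and $z_{n+m}$ tend to $y^*$, the points $z_j$ with $j\le a$ or $j\ge b$ tend uniformly to the orbit of $q$, and the empirical measures of $z$ on $[a,b)$ tend to $\mu$.

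We claim that, for some $c>0$ and all large $n$,
\begin{equation}\label{e.loss}
F(z_a,b-a)\le(\ell-c)n .
\end{equation}
Let $M$ be the product of the matrices $\Lambda^i\Phi_{z_j}$ for $0\le j<n$, acting on $\Lambda^i\CC^D$. Given a small $\delta>0$, let $M'$ be the same product with $z_j$ replaced by $x_j$ for $\delta n\le j<(1-\delta)n$. Then $\log\|M'\|\le F(x,n)+C\delta n$. Corresponding factors of $M$ and $M'$ differ by at most $e^{-c_0\delta n}$, where $c_0>0$ is a constant.

Put $\gamma=c_0\delta/4$ and choose $k$ with $\int F(\cdot,k)\,d\mu<k(\ell+\gamma)$. If $s$ times are deleted from $[0,n)$, then by \eqref{e.subadd} the values of $F$ on the remaining segments of the orbit of $z$ add up to at most $(\ell+\gamma)n+Ck(s+1)$. Expanding $M'$ around $M$, we get
\[
\|M'-M\|\le\sum_{s\ge1}\big(ne^{-c_0\delta n}\big)^se^{(\ell+\gamma)n+Ck(s+1)}\le e^{(\ell-\gamma)n}
\]
for large $n$. Since \eqref{e.upper} is strict and $m=o(n)$, a small $\delta$ gives \eqref{e.loss}.

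\smallskip
\emph{Step 2: a function that detects irregular stretches.}
Let $\lambda(y)$ be the pointwise Lyapunov vector, defined $\mu$-almost everywhere. Partition $\R^d$ into cubes of diameter at most $\eps$, so that $\lambda(q)$ and $\mu$-almost every $\lambda(y)$ lie in interiors of cubes. Call a point $y$ \emph{good} if the vectors
\begin{equation}\label{e.good}
\tfrac1l\kappa(\Phi^l_{y_j}),\qquad|j|\le L,\quad l\in\{L,2L\},
\end{equation}
all lie in one cube. By the two-sided Oseledets theorem, for $\mu$-almost every $y$ these vectors tend to $\lambda(y)$ as $L\to\infty$, uniformly in $j$. The same holds on the orbit of $q$.

Since $T$ is bi-Lipschitz and $\Phi$ is H\"older, there is a constant $C_0$ such that $\rho=e^{-C_0L}$ has the following two properties. Moving $y$ by at most $2\rho$ changes the vectors \eqref{e.good} by at most $1/L$. The points $y^*_0,\dots,y^*_{L-1}$ are more than $2\rho$ away from the orbit of $q$.

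Let $Z$ consist of these $L$ points and of all points that are not good. Take a Lipschitz function $h_0\colon X\to[0,1]$, smooth in the $C^r$ classes, that equals $1$ on $Z$, vanishes outside the $\rho$-neighborhood of $Z$, and satisfies $|h_0|_*\le e^{CL}$. For large $L$, it vanishes near the orbit of $q$. The orbit of $y^*$ is $\mu$-null, so $h_0\to0$ almost everywhere as $L\to\infty$. We may thus assume that $\int h_0\,d\mu<\eps$. Define
\[
h=\frac1L\sum_{j=0}^{L-1}h_0\circ T^j .
\]
Then $h(y^*)=1$, the function $h$ vanishes near the orbit of $q$, and $|h|_*\le e^{CL}$. Moreover,
\begin{equation}\label{e.slow}
h\circ T-h=\tfrac1L(h_0\circ T^L-h_0).
\end{equation}
If $h(y)<1$, then one of $y_0,\dots,y_{L-1}$ is good. Hence
\begin{equation}\label{e.cube}
h(y)<1\ \Longrightarrow\ \tfrac1L\kappa(\Phi^L_y),\ \tfrac1L\kappa(\Phi^L_{Ty}),\ \tfrac1{2L}\kappa(\Phi^{2L}_y)\text{ lie in one cube.}
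\end{equation}

\smallskip
\emph{Step 3: cutting where $h$ crosses a level.}
Let $\psi(u)=\exp(-u^{-1/4})$ for $u>0$ and $\psi(u)=0$ for $u\le0$. This function is $C^\infty$. For $s\in[\frac14,\frac12]$ put
\[
\chi=\psi\big((h-s)(s-h\circ T)\big).
\]
Then $|\chi|_*\le e^{CL}$, and $\chi$ vanishes near the orbit of $q$. For large $n$, the times $j$ with $\chi(z_j)>0$ lie in $[a,b)$. Call them $j_1<\dots<j_N$. They are the times at which $s$ lies strictly between $h(z_j)$ and $h(z_{j+1})$.

Put $\delta_j=|h(z_{j+1})-h(z_j)|$. By \eqref{e.slow}, $\delta_j\le1/L$ and $\sum_{a\le j<b}\delta_j\le C\eps n/L$. The integral of $N$ with respect to $s$ is at most $\sum\delta_j$. The integral of $\sum_k|\log\chi(z_{j_k})|$ is at most
\[
\sum_{a\le j<b}\int_0^{\delta_j}\big(u(\delta_j-u)\big)^{-1/4}du\le2\sum_{a\le j<b}\delta_j^{1/2}\le CnL^{-1/2}.
\]
As $L$ is large, we can fix $s$, different from all the values $h(z_j)$, such that
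\begin{equation}\label{e.sparse}
N\le C\eps n/L,\qquad\sum_{k=1}^N|\log\chi(z_{j_k})|\le\eps n .
\end{equation}
Since $h(z_a)=h(z_b)=0$, while $h(z_{-m})$ and $h(z_{n+m})$ tend to $1$, we have $j_1<-m$ and $j_N\ge n+m$.

We claim that cutting at these times removes the cancellation:
\begin{equation}\label{e.pieces}
\sum_{k=1}^{N-1}F(z_{j_k},j_{k+1}-j_k)\ge(\ell-C\eps)n .
\end{equation}
On each interval $j_k<j\le j_{k+1}$ the sign of $h(z_j)-s$ is constant. The intervals where it is positive have total length at most $4\sum_jh(z_j)\le C\eps n$. On them we use only the bound $|F(y,l)|\le Cl$. On an interval where it is negative, \eqref{e.cube} shows that all the vectors $\frac1L\kappa(\Phi^L_{z_j})$ and $\frac1{2L}\kappa(\Phi^{2L}_{z_j})$ lie in a single cube. Lemma \ref{l.blocks} then gives
\[
F(z_{j_k},j_{k+1}-j_k)\ge\frac1L\sum_{j_k<j\le j_{k+1}}F(z_j,L)-C\eps(j_{k+1}-j_k)-CL .
\]
So the left side of \eqref{e.pieces} is at least
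\[
\frac1L\sum_{a\le j<b}F(z_j,L)-C\eps n-CLN-Cm .
\]
Now \eqref{e.pieces} follows from \eqref{e.sparse} and $\int F(\cdot,L)\,d\mu\ge L\ell$.

\smallskip
\emph{Step 4: a polynomial with a small root.}
For unit vectors $u_1,\dots,u_i,w_1,\dots,w_i\in\CC^D$, put
\[
B_y=\sum_{k=1}^i\langle\,\cdot\,,\Pi_yw_k\rangle\Pi_yu_k,\qquad
\Phi_t=\Phi\circ(I+t\chi B),\quad t\in\CC .
\]
Then $\Lambda^iB_y=\langle\,\cdot\,,w(y)\rangle u(y)$, where $u(y)=\Pi_yu_1\wedge\dots\wedge\Pi_yu_i$ and $w(y)$ is defined likewise.

The planes $V^u_i(z_a)$ and $V^s_i(z_b)$ are not affected by this perturbation. Let $v$ be a unit $i$-vector spanning the first. Let $\omega$ be a unit functional on $\Lambda^i\E_{z_b}$ given by exterior multiplication with a $(d-i)$-vector spanning the second. Consider the polynomial
\[
Q(t)=\omega\big(\Lambda^i(\Phi_t)^{b-a}_{z_a}\,v\big).
\]
If $Q(t)=0$ and $\Phi_t\in\cB$, then $z$ is a tangency of index $i$ for $\Phi_t$. By \eqref{e.loss}, $|Q(0)|\le e^{(\ell-c)n}$.

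Put $j_0=a$ and $j_{N+1}=b$, and let $M_k=\Lambda^i\Phi^{j_{k+1}-j_k}_{z_{j_k}}$. The degree of $Q$ is at most $iN$, and the coefficient of $t^{iN}$ is
\[
Q_\infty=\langle M_0v,w(z_{j_1})\rangle\ \omega\big(M_Nu(z_{j_N})\big)
\prod_{k=1}^{N-1}\big\langle M_ku(z_{j_k}),w(z_{j_{k+1}})\big\rangle\prod_{k=1}^N\chi(z_{j_k})^i .
\]
Choose the $2i$ unit vectors independently and uniformly. For a linear map $A\colon\Lambda^i\E_y\to\Lambda^i\E_{y'}$ of norm one, $\langle Au(y),w(y')\rangle$ is a polynomial function of them. It is not identically zero, because decomposable $i$-vectors span the exterior power. These polynomials have bounded degree and form a compact family, so the mean of $\log|\langle Au(y),w(y')\rangle|$ is at least $-C$. The same reasoning applies to the first two factors of $Q_\infty$, where $\|M_0v\|$ and $\|\omega\circ M_N\|$ are at least $e^{-Cm}$.

Adding the means and using \eqref{e.sparse} and \eqref{e.pieces}, we find a choice of vectors with $|Q_\infty|\ge e^{(\ell-C\eps)n}$. Assume that $C\eps\le c/2$. The product of the $iN$ roots of $Q$ has modulus $|Q(0)/Q_\infty|\le e^{-cn/2}$. By \eqref{e.sparse}, some root satisfies
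\[
|t|\le\exp\Big(-\frac{cn}{2iN}\Big)\le\exp\Big(-\frac{cL}{C\eps}\Big).
\]
If $\eps$ was chosen small enough, this gives $|\Phi_t-\Phi|_*\le|t|e^{CL}\le e^{-L}$. Since $L$ is arbitrarily large, $i$ is flexible.
\end{proof}

\subsection{Real bundles}
Over $\R$ the last step fails, because the root need not be real. In two cases rotations provide a substitute. The mechanisms are familiar from \cite{BV,ABY,Go}.

\begin{lemma}\label{l.planar}
Let $\K=\R$ and $d=2$. If $\Phi$ preserves an orientation and has no dominated splitting, then the index $1$ is flexible.
\end{lemma}

\begin{proof}
Let $\Phi_t=R_t\circ\Phi$, where $R_t$ rotates the fibers by the angle $t$. Suppose that, for a simple $q$ and a small $\delta>0$, no $\Phi_t$ with $|t|\le\delta$ has a homoclinic tangency of $q$.

At a homoclinic point $z$, the lines $V^u_1(z)$ and $V^s_1(z)$ of $\Phi_t$ turn monotonically with $t$, in opposite directions. The first sweeps an arc $K(z)$ of length at least $2\delta$. The second sweeps an arc of length at least $c\delta$, with $c>0$ independent of $z$. The lines never meet, so $K(z)$ has length at most $\pi-c\delta$.

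By invariance, $\Phi K(z)$ is the arc $K(Tz)$ with a piece of length $\delta$ removed from each end. So $\Phi$ contracts the Hilbert metrics of these arcs uniformly, and $\Phi^nK(z)$ is exponentially short. Hence the ratio of the singular values of $\Phi_z^n$ grows exponentially, uniformly in $z$. By density this holds on all of $X$. Then $\Phi$ is dominated by \cite[Theorem A]{BG}, a contradiction.
\end{proof}

\begin{lemma}\label{l.elliptic}
Let $\K=\R$. If $\Phi$ is generic and has an $i$-elliptic periodic point $p$, then $i$ is flexible.
\end{lemma}

\begin{proof}
Let $q$ be simple. Take heteroclinic points $y$ from $q$ to $p$ and $y'$ from $p$ to $q$. By (G2), the maximal invariant set of a neighborhood of these four orbits has dominated splittings of indices $i-1$ and $i+1$ (trivial ones if these numbers are $0$ or $d$). Take a short path $\Phi_t$, $0\le t\le1$, starting at $\Phi$, along which the argument $\alpha_t$ of the nonreal eigenvalue at $p$ satisfies $\alpha_1\ne\alpha_0$. Let $E^c_t$ be the two-dimensional central bundle of $\Phi_t$.

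Consider a homoclinic orbit of $q$ that follows $y$, makes $m$ turns in a fixed small neighborhood of the orbit of $p$, and then follows $y'$. Along it, $V_i^u\cap E^c_t$ and $V_i^s\cap E^c_t$ are invariant lines, and there is a tangency of index $i$ when they coincide.

As $m\to\infty$, the first line at the entrance to the neighborhood converges uniformly in $t$ to the corresponding line of $y$. So its total winding as a function of $t$ is bounded. The same is true of the second line at the exit.

Fix a large $k$. If the neighborhood is small, then $k$ consecutive turns move the lifted angle of every line of $E^c_t$ by $k\alpha_t$, up to an error of at most $\pi+1$. So at the exit the total winding of the first line is $m(\alpha_1-\alpha_0)+O(m/k)+O_k(1)$. This is unbounded. For large $m$ the two lines therefore coincide at some $t$.
\end{proof}

\section{A closing lemma for the uniform spectrum}\label{s.closing}

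In this section the metric is self-similar, $\tau$ is the constant in \eqref{e.selfsim}, and the class is little $\theta$-H\"older.

\begin{prop}\label{p.closing}
For every $\Phi\in\cB$ and $\xi\in\cU(\Phi)$, there are maps arbitrarily close to $\Phi$ having a periodic point whose Lyapunov vector is arbitrarily close to $\xi$.
\end{prop}

We need a periodic orbit whose points are about as far from each other as they are from the segment they shadow.

\begin{lemma}\label{l.separated}
For every $\delta\in(0,\frac1{20})$ there is $c>0$ such that the following holds for all large $n$ and all $x\in X$. There are a point $p=T^np$ and integers $a\in[\delta n,2\delta n]$ and $b\in[n-2\delta n,n-\delta n]$ such that, with $\rho_j=e^{-\tau\min\{j-a,\,b-j\}}$ and $J=[4\delta n,n-4\delta n]\cap\mathbb Z$,
\begin{align}
\dist(p_j,x_j)&\le C\rho_j&&\text{for }a\le j\le b,\label{e.near}\\
\dist(p_j,p_l)&\ge c\max\{\rho_j,\rho_l\}&&\text{for distinct }j,l\in J.\label{e.far}
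\end{align}
\end{lemma}

\begin{proof}
By positive entropy and gluing, there are $\sigma,\beta>0$ with the following property. For all large $m$ and all $a$, there are at least $e^{\beta m}$ points $y$ such that $\dist(y_k,x_k)\le Ce^{-\tau(k-a)}$ for $k\ge a$, and such that any two among these points and $x$ are more than $3\sigma$ apart at some time in $[a-m,a]$.

Choose such a family for each multiple $a$ of $2m$ in $[\delta n,2\delta n]$, and call the pairs $(y,a)$ \emph{candidates}. Fix $m$, depending only on $\delta$, so large that there are more than $2n$ candidates for large $n$, and that $Ce^{-\tau m}<\sigma/3$. Two distinct candidates $(y,a)$ and $(y',a')$ with $a'\le a$ are then more than $2\sigma$ apart at some time in $[a-m,a]$.

Say that a point $u$ \emph{imitates} $(y,a)$ if $\dist(u_k,y_k)\le\sigma$ for $a-m\le k\le3\delta n$. A point imitates at most one candidate. So for large $n$ some candidate $(y,a)$ is imitated neither by $x_1,\dots,x_n$ nor by any periodic point of period less than $2m$. Reversing time, choose a pair $(y',b)$ in the same way at the other end of the segment.

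Near time $n/2$ the orbits of $y$ and $y'$ are exponentially close. Join the past of $y$ to the future of $y'$ by the local product structure, and close the resulting segment $[0,n)$ by \eqref{e.glue}. We get a point $p=T^np$ whose orbit is within $o(1)$ of that of $y$ on $[\delta n/2,n/2]$, and of that of $y'$ on $[n/2,n-\delta n/2]$. It is $\eps_0$-close to the orbit of $x$ on $[a+C,b-C]$, so \eqref{e.near} follows from \eqref{e.selfsim}.

Suppose that \eqref{e.far} fails, with $\rho_j\ge\rho_l$. By symmetry we may assume that $\rho_j=e^{-\tau(j-a)}$. Then $s=l-j>0$, and \eqref{e.selfsim} gives
\[
\dist(p_k,p_{k+s})\le ce^{\tau m}\quad\text{for }a-m\le k\le3\delta n .
\]
Take $c$ small in terms of $m$. If $s\ge2m$, the times $k+s$ lie in $[a+m,b-m]$, where $p$ is $\sigma/3$-close to $x$. So $x_s$ imitates $(y,a)$. If $s<2m$, all these points $p_k$ are very close to the finite set of fixed points of $T^s$. They therefore follow one periodic orbit, a point of which imitates $(y,a)$. Both cases contradict the choice of the candidate.
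\end{proof}

\begin{proof}[Proof of Proposition \ref{p.closing}]
Fix a small $\delta$. Take $n\to\infty$ and points $x$ with $\frac1n\kappa(\Phi^n_x)\to\xi$, and apply Lemma \ref{l.separated}. Let $I_j\colon\E_{x_j}\to\E_{p_j}$ be the restriction of $\Pi_{p_j}$. For $j\in J$ put
\[
E_j=I_{j+1}\Phi_{x_j}I_j^{-1}-\Phi_{p_j}.
\]
Since $\Phi$ and $\Pi$ are little H\"older and $\rho_j\le e^{-2\tau\delta n}$, estimate \eqref{e.near} gives $\|E_j\|=o(\rho_j^\theta)$, uniformly in $j\in J$.

Add $E_j$ to $\Phi_{p_j}$ by a bump of radius $c\rho_j/3$. By \eqref{e.bump} the norms of these bumps tend uniformly to $0$. By \eqref{e.far} their supports are disjoint, so the H\"older norm of their sum is at most a constant times the largest of their norms. The resulting map $\Psi$ therefore tends to $\Phi$.

Let $j_0=\min J$ and $M=\Psi^n_{p_{j_0}}$. The maps $I_j$ telescope in the product over $J$, so
\[
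\|\kappa(M)-n\xi\|\le C\delta n .
\]
The point $p_{j_0}$ is at distance at least $e^{-C\delta n}$ from every $p_l$ with $l\not\equiv j_0\pmod n$. For $l\in J$ this follows from \eqref{e.far}. For $|l|<4\delta n$, iterate both points $\lceil8\delta n\rceil$ times, apply \eqref{e.far}, and use that $T$ is Lipschitz.

Apply Lemma \ref{l.twist} to $M$ with $\eta=e^{-C'\delta n}$. If the constant $C'$ is large, \eqref{e.bump} shows that $g_1$ is realized by a bump at $p_{j_0}$ whose norm tends to $0$. After this perturbation the Lyapunov vector of $p$ is within $C\delta$ of $\xi$, where $C$ does not depend on $\delta$.
\end{proof}

\section{Proof of the theorem and applications}\label{s.proof}

\subsection{Proof of Theorem \ref{t.main}}
The next lemma lowers one partial sum at a time, as in Bochi and Bonatti \cite{BB}.

\begin{lemma}\label{l.lower}
Let $P\subseteq\ch$ be compact and convex, and let $S$ be a set of indices such that $\pi_iP\subseteq P$ for all $i\in S$. Let $\xi\in\ch$. Suppose that some $\eta\in P$ satisfies $\eta[i]\ge\xi[i]$ for $1\le i\le d$, with equality for $i\notin S$. Then $\xi\in P$.
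\end{lemma}

\begin{proof}
Among all such $\eta$, choose one that minimizes $\sum_i\eta[i]$. Suppose that $\eta\ne\xi$. The function $u(i)=\eta[i]-\xi[i]$ vanishes at $0$ and at $d$. Let $i$ be the last point where it attains its positive maximum. Then $i\in S$, and
\[
\eta_i-\eta_{i+1}=\xi_i-\xi_{i+1}+2u(i)-u(i-1)-u(i+1)>0 .
\]
Moving $\eta$ slightly towards $\pi_i\eta$ lowers $\eta[i]$ and preserves the other partial sums. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\Phi$ be generic. Part (1) follows from \eqref{e.kalinin}, property (G2), and Propositions \ref{p.convex} and \ref{p.interior}.

For part (2), we first show that every $\xi\in\cU(\Phi)$ lies in $\cP(\Phi)$. In case (b) this follows from Proposition \ref{p.closing} and (G1).

In the other cases, take orbit segments that realize $\xi$ and whose empirical measures converge to some $\mu$. By the ergodic decomposition and convexity, $\lambda(\mu)\in\cP(\Phi)$. By \eqref{e.upper}, $\xi[i]\le\lambda(\mu)[i]$ for all $i$. Let $S$ be the set where this inequality is strict. By \eqref{e.additive}, $S$ contains neither $d$ nor any index of domination.

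Every $i\in S$ is flexible: use Proposition \ref{p.complex} in case (a), Lemma \ref{l.planar} in case (c), and Lemma \ref{l.elliptic} in case (d). In cases (a) and (d) there is a simple periodic point, so Lemma \ref{l.fold} gives $\pi_i\cP(\Phi)\subseteq\cP(\Phi)$. In case (c) the same holds, trivially so if there is no simple periodic point. Lemma \ref{l.lower} now gives $\xi\in\cP(\Phi)$.

Thus $\cU(\Phi)=\cP(\Phi)=\overline{\cL(\Phi)}$, and this set equals $\cR(\Phi)$ by Proposition \ref{p.pointwise}. Finally, the upper limit of the sets $\{\frac1n\kappa(\Phi^n_x):x\in X\}$ is $\cU(\Phi)$, and their lower limit contains $\cR(\Phi)$. So they converge.
\end{proof}

\subsection{Uniform properties from periodic data}

\begin{corollary}
Let $\Phi$ be generic and satisfy one of the conditions (a)--(d). In what follows, $p$ ranges over the periodic points.
\begin{enumerate}
\item There is a dominated splitting of index $i$ if and only if
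\[
\inf_p\big(\lambda_i(p)-\lambda_{i+1}(p)\big)>0 .
\]
\item For every $i$,
\[
\lim_{n\to\infty}\frac1n\min_{x\in X}\log\|\Lambda^i\Phi^n_x\|=\inf_p\lambda(p)[i].
\]
\item In case (d), if there is an $i$-elliptic periodic point for every index $i$, then $\cU(\Phi)=\overline{\cL(\Phi)}=\mathrm{Maj}(\cL(\Phi))$.
\end{enumerate}
\end{corollary}

Here $\mathrm{Maj}$ is the majorization hull of \cite{BM}: the smallest closed convex subset of $\ch$ that contains the given set and all vectors of $\ch$ majorized by its elements. Part (3) says that the general bound $\cU(\Phi)\subseteq\mathrm{Maj}(\cL(\Phi))$ of \cite{BM} is attained.

\begin{proof}
Domination of index $i$ is equivalent to $\min_{\xi\in\cU(\Phi)}(\xi_i-\xi_{i+1})>0$, by \cite[Proposition 2.6]{BM}. This gives (1). Part (2) follows from the Hausdorff convergence. In (3), the set $\cP(\Phi)$ is invariant under every $\pi_i$, by Lemmas \ref{l.elliptic} and \ref{l.fold}. It is therefore closed under majorization, by Lemma \ref{l.lower}.
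\end{proof}

\subsection{Fiber-bunched cocycles}
Proposition \ref{p.interior} does not require genericity, and it answers the first question of \cite{BM} in the setting of Park's papers. For one-step cocycles the conclusion is due to Breuillard and Sert \cite{BS}.

\begin{prop}\label{p.park}
Let $\Phi$ be a fiber-bunched cocycle over a mixing subshift of finite type, typical in the sense of \cite{P1,P2}. Then $\rint\cU(\Phi)\subseteq\cL(\Phi)$.
\end{prop}

\begin{proof}
By \cite[Theorem 6.1]{BM}, the set $\cU(\Phi)=\cP(\Phi)$ is convex. For an admissible word $W$, let $N_i(W)$ be the maximum of $\|\Lambda^i\Phi_x^{|W|}\|$ over its cylinder. By \cite[Theorem E]{P1}, there is $c>0$ such that any two words $W,W'$ can be joined by a word $K$ of bounded length with
\[
N_i(WKW')\ge c\,N_i(W)N_i(W')\quad\text{for all }i .
\]
Because of the holonomies, these norms vary by a bounded factor over a cylinder.

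Take for $W$ and $W'$ longer and longer powers of the words of two distinct periodic orbits with gaps at $\Theta$. Along a subsequence $K$ is constant, and this defines a heteroclinic point. If it were a tangency of index $i$, the ratio $N_i(WKW')/(N_i(W)N_i(W'))$ would tend to $0$. So Proposition \ref{p.interior} applies.
\end{proof}

The following part of the second question of \cite{BM} remains open.

\begin{question}
Is $\cU(\Phi)=\overline{\cL(\Phi)}$ for a residual set of real bundle maps in the full H\"older or $C^r$ topology, without condition (c) or (d)?
\end{question}

\appendix
\section{Two lemmas on matrices}\label{a.matrices}

\begin{proof}[Proof of Lemma \ref{l.blocks}]
Put $f(i)=\kappa(A_k\cdots A_1)[i]$. Submultiplicativity gives $f(i)\le kL(\lambda[i]+\eps)$.

Suppose that $\lambda_i-\lambda_{i+1}\ge13\eps$. Put $G_j=\Lambda^iA_j/\|\Lambda^iA_j\|$ and $\alpha=e^{-4\eps L}$. Then $\|G_{j+1}G_j\|\ge\alpha$. Moreover $G_j=\langle\,\cdot\,,v_j\rangle u_j+R_j$, where $u_j,v_j$ are the top singular vectors and $\|R_j\|\le e^{-9\eps L}\le\alpha^2/100$. It follows that $|\langle u_j,v_{j+1}\rangle|\ge0.97\alpha$.

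Let $w$ be a unit vector with $|\langle w,v_j\rangle|\ge\alpha/2$. Then $\|G_jw\|\ge\alpha/2$, and $G_jw$ is a multiple of a vector within $\alpha/50$ of $u_j$. So its normalization satisfies the same condition with respect to $v_{j+1}$. Starting from $w=v_1$, we get $\|G_k\cdots G_1\|\ge(\alpha/2)^k$. Hence
\[
f(i)\ge kL(\lambda[i]-6\eps).
\]
This bound also holds for $i=0$ and $i=d$. Between two consecutive values of $i$ for which it has been proved, $\lambda[i]$ is within $13d^2\eps$ of its affine interpolation. Since $f$ is concave, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.twist}]
For endomorphisms $N_{j,i}$ of $\Lambda^i\K^d$ of norm one, consider the polynomial
\[
P(g_1,\dots,g_k)=\prod_{i=1}^d\tr\big(N_{k,i}\,\Lambda^ig_k\cdots N_{1,i}\,\Lambda^ig_1\big),
\]
whose degree is at most $2d^2$. The representation $\Lambda^i$ is absolutely irreducible, so the matrices $\Lambda^ig$ span all endomorphisms. Hence no factor of $P$ vanishes identically.

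By compactness and scaling, $|P|\ge c_d\eta^{2d^2}$ at some point with $\|g_j-I\|\le\eta$ for all $j$. Each factor is bounded above there, so each has modulus at least $c_d'\eta^{2d^2}$.

Take $N_{j,i}=\Lambda^iM_j/\|\Lambda^iM_j\|$. The spectral radius of a matrix is at least the modulus of its trace divided by its dimension. This gives the lower bound for each partial sum of $\zeta(M_kg_k\cdots M_1g_1)$. The upper bound follows from submultiplicativity.
\end{proof}

\end{document}
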